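\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Approximation of fracture energies with $p$-growth\\[1mm]
via extrapolation on a cubic grid}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
Displacements with finite Griffith energy can be approximated by functions which are
Lipschitz continuous outside finitely many pieces of $C^1$ hypersurfaces, with strong
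$L^p$ convergence of the strains and convergence of the area of the jump sets. We give a
short proof of this density theorem in $GSBD^p$. The approximating function is
constructed in a single step: we interpolate on one cubic grid, and near the crack we
extrapolate linearly from each side. The error is then estimated pointwise. Of the theory
of $GSBD$ we use only slicing and the rectifiability of the jump set. The same argument
applies to $p=1$ and to displacements which are not integrable.
\end{minipage}
\end{center}

\section{Introduction}

In the geometrically linear theory of brittle fracture \cite{FM}, a displacement $u$ of a
body $\Omega\subset\R^n$ is assigned an energy of Griffith type,
\begin{equation}\label{e:griffith}
\int_\Omega W(e(u))\,dx+\Hn(J_u),
\end{equation}
where $e(u)$ is the symmetric part of the gradient and $J_u$ is the jump set. If $W$ has
$p$-growth, the natural domain of \eqref{e:griffith} is the space $GSBD^p(\Omega)$
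introduced by Dal Maso \cite{DM}. Its elements can be very irregular; for instance, $J_u$
may be dense in $\Omega$. In many arguments one therefore needs to replace $u$ by a
piecewise Lipschitz function, while changing each of the two terms in \eqref{e:griffith}
as little as one wishes.

When the full gradient is controlled, results of this kind go back to Braides and
Chiad\`o Piat \cite{BCP} and to Cortesani and Toader \cite{CT}; see also \cite{DFP}. For
the symmetric gradient and $p=2$ they were proved by Chambolle \cite{Ch} in $SBD$ and by
Iurlano \cite{Iu} in $GSBD$. Conti, Focardi and Iurlano \cite{CFI} obtained the density
theorem in $GSBD^p\cap L^p$ for every $p>1$. The integrability assumption on $u$ was
removed by Friedrich \cite{Fr} for $n=p=2$ and by Chambolle and Crismale \cite{CC} in
general. Further refinements can be found in \cite{Cr,CCS}.

The proofs in \cite{Ch,Iu,CFI,CC} have two levels. One first proves a rough approximation
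theorem, in which the area of the jump set may grow by a fixed factor. One then covers
most of $J_u$ by small balls or cubes, extends $u$ from each side of the crack and across
$\partial\Omega$, applies the rough theorem to every piece, and glues the results. In
\cite{CFI} the rough theorem rests on the Freudenthal triangulation and on a specially
designed energy density, and strong convergence is recovered at the end from compactness
and lower semicontinuity in $GSBD^p$. In \cite{CC} the main tools are the
Korn--Poincar\'e inequality for functions with small jump set \cite{CCF} and Nitsche's
reflection \cite{Ni}.

We present here a proof which has only one level and uses none of these tools. Let $w$ be
the multilinear interpolation of $u$ on a cubic grid of size $h$. Outside a small union of
balls, where it is set to zero, our approximation is
\begin{equation}\label{e:formula}
w(x)-\psi(x)\big(w(x)-2w(x+\tau)+w(x+2\tau)\big).
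\end{equation}
Here $\psi$ is a cutoff function equal to $1$ near the main part of the crack, and
$\tau=\tau(x)$ is a vector of length comparable to $h$ which points away from it. Formula
\eqref{e:formula} has two properties. It reproduces affine maps exactly, and at each point
it involves only nearby nodes which are not separated by the crack. From these we deduce
that its strain differs from $e(u)$ by at most a constant times the local oscillation of
$e(u)$. Since we estimate the error rather than the energy, the value of the constant is
irrelevant, and the obstruction to multilinear elements for $p\neq2$ discussed in
\cite{CFI} does not arise. The boundary of $\Omega$ is handled as a part of the crack.

Several ingredients come from earlier work. Averaging over the translations of the grid
and discarding the elements that meet the jump set is Chambolle's method \cite{Ch}, also
used in \cite{Iu,CFI}. The boundary is put on the same footing as the jump set in
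\cite{CC}. A bound for the strain of a multilinear interpolation in terms of longitudinal
differences, valid for every $p$ up to a constant, is proved in \cite[Appendix A]{CC25}
and used there for a rough approximation; Lemma \ref{l:rigid} below is a variant of it.
In $SBV$, strong convergence of the gradients of interpolations is proved in
\cite{CFI23}. Extrapolation into cut cells is common in unfitted finite element methods,
see for example \cite{BVM}, and the small perturbation which concludes our proof is a
familiar device, compare \cite{DFP}. For $p>1$ the statements below are known from
\cite{CFI,CC}. Our contribution is the one-step construction \eqref{e:formula} and its
pointwise estimate.

Section \ref{s:notation} introduces the grids and states the facts on $SBV$ and $GSBD$
that we need. The density theorem is stated and proved in Section \ref{s:main}.

\section{Notation}\label{s:notation}

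We write $B_r(x)$ for the \emph{closed} ball and $[a,b]$ for the closed segment with
endpoints $a,b\in\R^n$. The letter $c$ denotes constants which depend only on $n$ and $p$.

Given $h>0$ and $y\in Y:=[0,1)^n$, we consider the grid $\Lambda:=h(y+\Z^n)$. Its points
are called nodes, and the cubes $a+[0,h]^n$, $a\in\Lambda$, are called cells. For every
measurable $\varphi\ge0$ a change of variables gives
\begin{equation}\label{e:average}
\int_Y\sum_{a\in\Lambda}\varphi(a)\,dy=\frac1{h^n}\int_{\R^n}\varphi\,dx .
\end{equation}
The multilinear interpolation of $f:\R^n\to\R^n$ is the locally Lipschitz function
\[
If(x):=\sum_{a\in\Lambda}f(a)\prod_{i=1}^n\Big(1-\frac{|x_i-a_i|}h\Big)_+ .
\]
One has $If=f$ if $f$ is affine, and
\begin{equation}\label{e:interp}
|If|+h|\nabla If|\le c\max_{\Lambda\cap Q}|f|
\quad\text{in the interior of each cell }Q.
\end{equation}

If $R\subset\R^n$ is a Borel set with $\Hn(R)<\infty$ and $\xi\in\R^n$, then
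\begin{equation}\label{e:shadow}
\Ln\big(\{x:[x,x+\xi]\cap R\ne\emptyset\}\big)\le c\,|\xi|\,\Hn(R).
\end{equation}
Indeed, the set on the left is analytic, hence measurable. A subset of $R$ of diameter $d$
contributes a volume of at most $c\,d^{n-1}(|\xi|+d)$, so \eqref{e:shadow} follows from
the definition of $\Hn$.

We call a Borel set rectifiable if it is covered, up to an $\Hn$-null set, by countably
many $C^1$ hypersurfaces. Using Lipschitz graphs instead gives the same notion
\cite[3.2.29]{Fe}.

Let $\Omega\subset\R^n$ be open and bounded. The space $SBV^p(\Omega;\R^n)$ consists of
the $SBV$ functions $v$ with $\nabla v\in L^p$ and $\Hn(J_v)<\infty$. We need two standard
facts.
\begin{itemize}
\item[(V1)] If $S$ is closed, $\Hn(S)<\infty$, and $v$ is bounded and locally Lipschitz in
$\Omega\setminus S$ with bounded gradient, then $v\in SBV^p(\Omega;\R^n)$ and
$J_v\subset S$ \cite[Proposition 4.4]{AFP}.
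\item[(V2)] A function $v\in BV(\Omega;\R^n)$ has an approximate limit at $\Hn$-a.e.\
point of $\Omega\setminus J_v$ \cite[Theorem 3.78]{AFP}.
\end{itemize}
For the definition of $GSBD(\Omega)$ we refer to \cite{DM}. Each $u\in GSBD(\Omega)$ has a
jump set $J_u$ and an approximate symmetric gradient $e(u)$, and $u\in GSBD^p(\Omega)$
means that in addition $e(u)\in L^p$ and $\Hn(J_u)<\infty$. We use the following
properties \cite[Definition 4.2 and Theorems 6.2, 8.1, 9.1]{DM}.
\begin{itemize}
\item[(D1)] The set $J_u$ is rectifiable.
\item[(D2)] For every $\xi\in\Sn$ and $\Hn$-a.e.\ $z\in\xi^\perp$, the slice
$t\mapsto u(z+t\xi)\cdot\xi$ is locally $SBV$ on $\{t:z+t\xi\in\Omega\}$. It jumps only
where $z+t\xi\in J_u$, and the absolutely continuous part of its derivative is
$e(u)(z+t\xi)\xi\cdot\xi$.
\end{itemize}

\section{The main result}\label{s:main}

\begin{theorem}\label{t:main}
Assume that $\Omega\subset\R^n$ is open and bounded with Lipschitz boundary, that
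$p\in[1,\infty)$, and that $u\in GSBD^p(\Omega)\cap L^p(\Omega;\R^n)$. Then there are
functions $u_j\in SBV^p\cap L^\infty(\Omega;\R^n)$ and sets $S_j$, each a finite union of
closed connected pieces of $C^1$ hypersurfaces, such that $J_{u_j}\subset S_j$,
$u_j\in W^{1,\infty}(\Omega\setminus S_j;\R^n)$, and
\begin{itemize}
\item[\rm(1)] $u_j\to u$ in $L^p(\Omega;\R^n)$;
\item[\rm(2)] $e(u_j)\to e(u)$ in $L^p(\Omega;\R^{n\times n})$;
\item[\rm(3)] $\Hn(J_{u_j}\triangle J_u)\to0$, and in particular
$\Hn(J_{u_j})\to\Hn(J_u)$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3.1]{CFI}. The construction also gives the following
complements, which are checked at the end of the section.

\begin{remark}\label{r:more}
{\rm(i)} Instead of being Lipschitz, $\partial\Omega$ may be any rectifiable set of finite
$\Hn$ measure. {\rm(ii)} The assumption $u\in L^p$ can be dropped if {\rm(1)} is replaced
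by convergence in measure. {\rm(iii)} With consistently oriented normals, one can require
in addition that
\[
\int_{J_{u_j}\cup J_u}\min\{|u_j^\pm-u^\pm|,1\}\,d\Hn\to0 .
\]
\end{remark}

The proof of Theorem \ref{t:main} needs two elementary lemmas. The first one places most
of the crack in the zero set of a single function. It will tell us on which side of the
crack a point lies, and in which direction to move away from it.

\begin{lemma}\label{l:cover}
Let $J\subset\R^n$ be rectifiable with $\Hn(J)<\infty$, and let $\eps>0$. There are an
open set $A$, a function $g\in C^1(A)$ with zero set $\Gamma$, a locally constant map
$\nu:A\to\Sn$, and a compact set $K\subset J\cap\Gamma$ such that
\[
|\nabla g-\nu|\le\tfrac12\ \text{ in }A,\qquad
\Hn(J\setminus K)\le\eps,\qquad \Hn(\Gamma\setminus K)\le\eps .
\]
\end{lemma}

\begin{proof}
Localizing the hypersurfaces, we cover $\Hn$-almost all of $J$ by countably many sets
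$M_i=\{x\in U_i:g_i(x)=0\}$, where $U_i$ is open, $g_i\in C^1(U_i)$,
$|\nabla g_i-\nu_i|\le\frac12$ for some $\nu_i\in\Sn$, and $\Hn(M_i)<\infty$. By inner
regularity there are finitely many disjoint compact sets $K_i\subset J\cap M_i$ whose
union $K$ satisfies $\Hn(J\setminus K)\le\eps$. Let $A_i$ be the open
$\delta$-neighborhood of $K_i$. For small $\delta$ these sets are disjoint,
$A_i\subset U_i$, and $\sum_i\Hn(M_i\cap A_i\setminus K_i)\le\eps$. Take
$A:=\bigcup_iA_i$, with $g:=g_i$ and $\nu:=\nu_i$ in $A_i$.
\end{proof}

The second lemma is a quantitative form of the classical fact that a map whose increments
are orthogonal to the increments of the variable is an infinitesimal rigid motion.

\begin{lemma}\label{l:rigid}
Let $Z\subset\Lambda$ contain all vertices of some cell, and let $f:Z\to\R^n$ and $m\ge0$
satisfy
\[
|(f(a)-f(b))\cdot(a-b)|\le mh^2\quad\text{for all }a,b\in Z.
\]
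Then there is an affine map $\ell$ with $|f-\ell|\le cmh$ on $Z$ and $|e(\ell)|\le cm$.
\end{lemma}

\begin{proof}
After translations we have $0,he_1,\dots,he_n\in Z$ and $f(0)=0$. Then, for $a,b\in Z$,
\[
|f(a)\cdot b+f(b)\cdot a|=|f(a)\cdot a+f(b)\cdot b-(f(a)-f(b))\cdot(a-b)|\le3mh^2 .
\]
Define $\ell_i(z):=-f(he_i)\cdot z/h$. The choice $b=he_i$ gives
$|f_i(a)-\ell_i(a)|\le3mh$. The choice $a=he_j$, $b=he_i$ gives
$|\partial_j\ell_i+\partial_i\ell_j|\le3m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix Borel representatives of $u$ and of $E:=e(u)$, extend both by zero to $\R^n$, and set
$J:=J_u\cup\partial\Omega$. This set is rectifiable by (D1), and $\Hn(J)<\infty$. A
segment which misses $J$ lies either in $\Omega\setminus J_u$ or outside
$\overline\Omega$. Hence (D2) and Fubini's theorem show that, for every $\xi\in\R^n$ and
a.e.\ $a\in\R^n$,
\begin{equation}\label{e:ftc}
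(u(a+\xi)-u(a))\cdot\xi=\int_0^1E(a+t\xi)\xi\cdot\xi\,dt
\qquad\text{if }[a,a+\xi]\cap J=\emptyset .
\end{equation}

\medskip\noindent\emph{Step 1. Construction.}
Fix $\eps>0$ and apply Lemma \ref{l:cover} to $J$. Choose
$\psi\in C_c^\infty(A;[0,1])$ with $\psi=1$ in a neighborhood of $K$. Let
$r:=\sqrt n\,h$ be the diameter of the cells. We take $h$ so small that
$h|\nabla\psi|\le1$ and
\begin{equation}\label{e:small}
B_{7r}(x)\subset A\ \text{ if }\psi(x)>0,\qquad
B_{7r}(x)\cap K=\emptyset\ \text{ if }\psi(x)<1 .
\end{equation}
The values of $h$ and $y$ will be fixed in Step 3. By \eqref{e:average} we can assume,
after discarding a null set of $y$, that \eqref{e:ftc} holds for all $a\in\Lambda$ and
$\xi\in h\Z^n$.

Set $\tau:=3r\sign(g)\,\nu$ in $A$ and $\tau:=0$ elsewhere. For $f:\R^n\to\R^n$ define
\[
Tf(x):=(1-\psi(x))\,If(x)+\psi(x)\big(2\,If(x+\tau(x))-If(x+2\tau(x))\big).
\]
The operator $T$ is linear, and $Tf=f$ whenever $f$ is affine.

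Let $V:=\{k\in\Z^n:|k|\le14\sqrt n\}$. We call a node $a$ \emph{bad} if $[a,a+hk]$ meets
$J\setminus K$ for some $k\in V$. Since $J$ is bounded, the number $N$ of bad nodes is
finite. We put
\[
\omega:=\bigcup_{a\text{ bad}}B_{7r}(a),\qquad
v:=\begin{cases}Tu&\text{in }\R^n\setminus\omega,\\ 0&\text{in }\omega.\end{cases}
\]
The compact subset $\Gamma\cap\supp\psi$ of the $C^1$ hypersurface $\Gamma$ is covered by
finitely many closed $C^1$ discs contained in $\Gamma$. Let $S$ be the union of these
discs and of the $N$ spheres $\partial B_{7r}(a)$, $a$ bad. Then
\begin{equation}\label{e:sizes}
\Hn(S\setminus K)\le\eps+cNh^{n-1},\qquad \Ln(\omega)\le cNh^n .
\end{equation}
The function $Iu$ is bounded and Lipschitz, because $u$ vanishes at all but finitely many
nodes. Near each point outside $\Gamma\cap\supp\psi$, either $\tau$ is constant or $\psi$
vanishes. Therefore $v$ is bounded and locally Lipschitz in $\R^n\setminus S$, with
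bounded gradient.

\medskip\noindent\emph{Step 2. The pointwise estimate.}
We measure the oscillation of $u$ and $E$ near $x$ by
\[
\Phi(x):=\sum_{a\in\Lambda\cap B_{7r}(x)}\Big(|u(a)-u(x)|^p
+\sum_{k\in V}\int_0^1|E(a+thk)-E(x)|^p\,dt\Big),
\]
and we claim that
\begin{equation}\label{e:pointwise}
|v(x)-u(x)|^p+|e(v)(x)-E(x)|^p\le c\,\Phi(x)\qquad\text{for a.e.\ }x\notin\omega .
\end{equation}
Fix $x\notin\omega\cup\Gamma$ and write $\tau=\tau(x)$. Excluding a null set, we may
assume that each of $x$, $x+\tau$, $x+2\tau$ lies in the interior of a cell. Define
\[
C:=\begin{cases}B_{7r}(x)&\text{if }\psi(x)<1,\\
[x+\tau,x+2\tau]+B_r(0)&\text{if }\psi(x)=1,\end{cases}
\qquad Z:=\Lambda\cap C .
\]
The set $C$ is convex and contained in $B_{7r}(x)$. It contains the cells of $x+\tau$ and
$x+2\tau$, and in the first case also the cell of $x$. In the second case both $1-\psi$
and $\nabla\psi$ vanish at $x$. Thus \eqref{e:interp} and $h|\nabla\psi|\le1$ give, in
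both cases and for every $f$,
\begin{equation}\label{e:stable}
|Tf(x)|+h|\nabla Tf(x)|\le c\max_Z|f| .
\end{equation}
Applying this to $u$ minus the constant $u(x)$, we obtain
\begin{equation}\label{e:values}
|v(x)-u(x)|\le c\max_{a\in Z}|u(a)-u(x)|,
\end{equation}
which bounds the first term in \eqref{e:pointwise}.

Next we show that $C\cap K=\emptyset$. If $\psi(x)<1$ this follows from \eqref{e:small}.
If $\psi(x)=1$, then $B_{7r}(x)\subset A$ and $\nu$ is constant in this ball. Changing the
signs of $g$ and $\nu$ if necessary, we assume $g(x)>0$. A point of $C$ has the form
$x+\xi$ with $|\xi-t\nu|\le r$ for some $t\ge3r$. Since $|\nabla g-\nu|\le\frac12$,
\begin{equation}\label{e:cone}
g(x+\xi)-g(x)\ge\xi\cdot\nu-\tfrac12|\xi|\ge(t-r)-\tfrac12(t+r)\ge0 .
\end{equation}
So $g>0$ on $C$, whereas $g=0$ on $K$.

Let now $a,b\in Z$. The segment $[a,b]$ lies in $C$, hence it misses $K$. It also misses
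$J\setminus K$: indeed $b-a\in hV$, and $a$ is not bad because $x\notin\omega$. By
\eqref{e:ftc} and Jensen's inequality, the function $f(z):=u(z)-E(x)z$ satisfies
\[
|(f(b)-f(a))\cdot(b-a)|\le|b-a|^2\int_0^1|E(a+t(b-a))-E(x)|\,dt\le ch^2\,\Phi(x)^{1/p}.
\]
Let $\ell$ be the affine map given by Lemma \ref{l:rigid} with $m=c\,\Phi(x)^{1/p}$.
Since $T$ reproduces affine maps, $Tu(z)=E(x)z+\ell(z)+T(f-\ell)(z)$ for all $z$. Using
\eqref{e:stable} once more,
\[
|e(v)(x)-E(x)|\le|e(\ell)|+\frac ch\max_Z|f-\ell|\le c\,\Phi(x)^{1/p}.
\]
This proves \eqref{e:pointwise}.

\medskip\noindent\emph{Step 3. Choice of the grid.}
By \eqref{e:average}, the mean of $\Phi(x)$ over $y\in Y$ equals
\[
\frac1{h^n}\int_{B_{7r}(0)}\Big(|u(x+\zeta)-u(x)|^p
+\sum_{k\in V}\int_0^1|E(x+\zeta+thk)-E(x)|^p\,dt\Big)d\zeta .
\]
Integrating in $x$ we get
\[
\int_Y\int_{\R^n}\Phi\,dx\,dy\le c\sup_{|\zeta|\le21r}
\Big(\|u(\cdot+\zeta)-u\|_{L^p}^p+\|E(\cdot+\zeta)-E\|_{L^p}^p\Big),
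\]
which tends to zero with $h$ by the continuity of translations in $L^p(\R^n)$. Moreover,
\eqref{e:average} and \eqref{e:shadow} yield
\[
h^{n-1}\int_YN\,dy\le\frac1h\sum_{k\in V}c\,|hk|\,\Hn(J\setminus K)\le c\eps .
\]
For every sufficiently small $h$ we can therefore pick $y$, outside the null set
discarded in Step 1, such that
\begin{equation}\label{e:choice}
\int_{\R^n}\Phi\,dx+Nh^{n-1}\le c\eps .
\end{equation}
By \eqref{e:sizes} we then have $\Hn(S\setminus K)\le c\eps$ and $\Ln(\omega)\le c\eps h$.
We fix $h$ so small that the last bound implies $\int_\omega(|u|^p+|E|^p)\,dx\le\eps$.
As $v=0$ in $\omega$, \eqref{e:pointwise} and \eqref{e:choice} give
\begin{equation}\label{e:bulk}
\int_\Omega\big(|v-u|^p+|e(v)-e(u)|^p\big)\,dx\le c\eps .
\end{equation}

\medskip\noindent\emph{Step 4. The jump set.}
It remains to make sure that the approximation does jump on $K$. The function
$\chi:=\psi\sign(g)\,\nu$, extended by zero, is bounded and smooth outside $S$, with
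bounded gradient. By (V1), for every $s\in\R$ the function $v_s:=v+s\chi$ belongs to
$SBV^p\cap L^\infty(\Omega;\R^n)$ and to $W^{1,\infty}(\Omega\setminus S;\R^n)$, and
$J_{v_s}\subset S$.

At each point of $K$ the function $\chi$ has the distinct one-sided limits $\pm\nu$.
Hence the Borel sets
\[
\{x\in K\cap\Omega:\ v_s\text{ has an approximate limit at }x\},\qquad s\in\R,
\]
are pairwise disjoint. Since $\Hn(K)<\infty$, they are $\Hn$-null for all but countably
many $s$. We choose such an $s$, so close to $0$ that \eqref{e:bulk} holds for $v_s$ with
$2c$ in place of $c$. By (V2), $J_{v_s}$ contains $\Hn$-almost all of $K\cap\Omega$. As
$K\cap\Omega\subset J_u$, we conclude that
\[
\Hn(J_{v_s}\triangle J_u)\le\Hn(S\setminus K)+\Hn(J\setminus K)\le c\eps .
\]
The theorem follows by taking $\eps=1/j$, $u_j:=v_s$ and $S_j:=S$.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:more}]
(i) No other property of $\partial\Omega$ was used.

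(ii) Replace $|u(a)-u(x)|^p$ by $\min\{|u(a)-u(x)|^p,1\}$ in the definition of $\Phi$,
and truncate $|v-u|^p$ and $|u|^p$ in the same way. Then \eqref{e:pointwise} remains true,
by \eqref{e:values} and because the strain estimate involves only the second part of
$\Phi$. In Step 3 one uses that $\int_{\R^n}\min\{|u(x+\zeta)-u(x)|^p,1\}\,dx\to0$ as
$\zeta\to0$, which holds for every measurable $u$ with bounded support.

(iii) For small $h$, each ball $B_{7r}(a)$ which meets $K$ lies in $A$. In such a ball
$\Gamma$ is a $1$-Lipschitz graph over a subset of $\nu^\perp$, so that
$\Hn(K\cap\omega)\le cNh^{n-1}\le c\eps$. Since the integrand is at most $1$ and $s$ can
be taken arbitrarily small, it suffices to estimate the traces of $v$ on
$(K\cap\Omega)\setminus\omega$.

For $\Hn$-a.e.\ $x\in K\cap\Omega$, the traces $u^\pm(x)$ are the approximate limits of
$u$ in the half-spaces $H^\pm_x:=\{z:\pm(z-x)\cdot\nabla g(x)\ge0\}$
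\cite[Theorem 5.2]{DM}. If $x\notin\omega$, then
$v^\pm(x)=2\,Iu(x\pm3r\nu)-Iu(x\pm6r\nu)$. By the computation in \eqref{e:cone}, this
involves only nodes in $H_x^\pm\cap B_{7r}(x)$. Hence
$\min\{|v^\pm(x)-u^\pm(x)|,1\}\le3\Psi^\pm(x)$, where
\[
\Psi^\pm(x):=\sum_{a\in\Lambda\cap H^\pm_x\cap B_{7r}(x)}\min\{|u(a)-u^\pm(x)|,1\}.
\]
By \eqref{e:average} and the definition of approximate limit, $\int_Y\Psi^\pm(x)\,dy$ is
bounded by $c$ and tends to zero with $h$. By dominated convergence we may thus add
$\int_{K\cap\Omega}(\Psi^++\Psi^-)\,d\Hn$ to the left-hand side of \eqref{e:choice}, and
the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{BVM}
S.~Badia, F.~Verdugo, and A.~F. Mart\'in,
The aggregated unfitted finite element method for elliptic problems,
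\emph{Comput. Methods Appl. Mech. Engrg.} 336 (2018), 533--553.

\bibitem{BCP}
A.~Braides and V.~Chiad\`o Piat,
Integral representation results for functionals defined on $SBV(\Omega;\R^m)$,
\emph{J. Math. Pures Appl.} 75 (1996), 595--626.

\bibitem{CCS}
F.~Cagnetti, A.~Chambolle, and L.~Scardia,
Korn and Poincar\'e--Korn inequalities for functions with a small jump set,
\emph{Math. Ann.} 383 (2022), 1179--1216.

\bibitem{Ch}
A.~Chambolle,
An approximation result for special functions with bounded deformation,
\emph{J. Math. Pures Appl.} 83 (2004), 929--954; Addendum, 84 (2005), 137--145.

\bibitem{CCF}
A.~Chambolle, S.~Conti, and G.~Francfort,
Korn--Poincar\'e inequalities for functions with a small jump set,
\emph{Indiana Univ. Math. J.} 65 (2016), 1373--1399.

\bibitem{CC}
A.~Chambolle and V.~Crismale,
A density result in $GSBD^p$ with applications to the approximation of brittle fracture
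energies, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1329--1378.

\bibitem{CC25}
A.~Chambolle and V.~Crismale,
A characterization of generalized functions of bounded deformation,
arXiv:2502.10861 (2025).

\bibitem{CFI}
S.~Conti, M.~Focardi, and F.~Iurlano,
Approximation of fracture energies with $p$-growth via piecewise affine finite elements,
\emph{ESAIM Control Optim. Calc. Var.} 25 (2019), Art.~34; arXiv:1706.01735.

\bibitem{CFI23}
S.~Conti, M.~Focardi, and F.~Iurlano,
Approximation of $SBV$ functions with possibly infinite jump set,
arXiv:2309.16557 (2023).

\bibitem{CT}
G.~Cortesani and R.~Toader,
A density result in $SBV$ with respect to non-isotropic energies,
\emph{Nonlinear Anal.} 38 (1999), 585--604.

\bibitem{Cr}
V.~Crismale,
On the approximation of $SBD$ functions and some applications,
\emph{SIAM J. Math. Anal.} 51 (2019), 5011--5048.

\bibitem{DM}
G.~Dal Maso,
Generalised functions of bounded deformation,
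\emph{J. Eur. Math. Soc.} 15 (2013), 1943--1997.

\bibitem{DFP}
G.~De Philippis, N.~Fusco, and A.~Pratelli,
On the approximation of $SBV$ functions,
\emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 28 (2017), 369--413.

\bibitem{Fe}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FM}
G.~A. Francfort and J.-J. Marigo,
Revisiting brittle fracture as an energy minimization problem,
\emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

\bibitem{Fr}
M.~Friedrich,
A piecewise Korn inequality in $SBD$ and applications to embedding and density results,
\emph{SIAM J. Math. Anal.} 50 (2018), 3842--3918.

\bibitem{Iu}
F.~Iurlano,
A density result for $GSBD$ and its application to the approximation of brittle fracture
energies, \emph{Calc. Var. Partial Differential Equations} 51 (2014), 315--342.

\bibitem{Ni}
J.~A. Nitsche,
On Korn's second inequality,
\emph{RAIRO Anal. Num\'er.} 15 (1981), 237--248.

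\end{thebibliography}

\end{document}
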